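\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\de}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Calder\'on problem for H\"ormander operators]{The Calder\'on problem with local data\\ for H\"ormander operators}
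\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=-\sum_{j=1}^m X_j^*X_j$ be a H\"ormander operator on a manifold of dimension $n\geq2$, let $\Omega$ be a bounded domain, and let $\Sigma$ be an open piece of its boundary. For real-analytic Laplace--Beltrami operators, the Dirichlet-to-Neumann map on $\Sigma$ is known to determine $\Omega$ and $\LL$ up to a diffeomorphism. We prove this for every real-analytic H\"ormander operator, although the solutions of $\LL u=0$ are in general not analytic. The step is arbitrary, the rank may vary, and the boundary may be rough outside $\Sigma$. As applications, we recover an analytic equiregular sub-Riemannian manifold of dimension $n\geq 3$ up to an isometry, and an analytic isotropic conductivity exactly. Lastly, we show that uniqueness fails for $C^\infty$ coefficients, even for equiregular structures of step two.
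\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper deals with an inverse problem for the degenerate elliptic operators
\begin{equation*}
 \LL=\sum_{i,k=1}^n\de_i\big(\sigma^{ik}\de_k\big)=-\sum_{j=1}^m X_j^*X_j,
\end{equation*}
where $X_1,\ldots,X_m$ satisfy H\"ormander's rank condition. We ask whether the Dirichlet-to-Neumann map of $\LL$, measured on a small piece $\Sigma$ of the boundary of an unknown domain $\Omega$, determines $\Omega$ and $\sigma$ up to a change of variables. We show that the answer is yes for real-analytic coefficients (Theorem \ref{th.main}) and no for smooth ones (Theorem \ref{th.smooth}).\medskip

For elliptic operators the question goes back to Calder\'on \cite{Ca}. Isotropic conductivities were recovered by Kohn and Vogelius \cite{KV} in the analytic class, and by Sylvester and Uhlmann \cite{SU} in the smooth class when $n\geq3$. The anisotropic analytic problem was solved by Lee and Uhlmann \cite{LeU} under topological and convexity assumptions, and without them by Lassas and Uhlmann \cite{LaU}. See also Lassas, Taylor and Uhlmann \cite{LTU}, and the later proof by Lassas, Liimatainen and Salo \cite{LLS}.

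If $\sigma$ is allowed to degenerate freely, there is no uniqueness: nothing can be seen behind an insulating hypersurface, and Greenleaf, Lassas and Uhlmann \cite{GLU} showed that the presence of the hidden region can be concealed as well. H\"ormander's condition is the natural hypothesis under which the current reaches every point, even if it flows only along a few directions. We are not aware of any earlier answer to Calder\'on's question in this class.

\begin{example}\label{ex.intro}
(1). The class contains the sublaplacian of every Carnot group, for instance $\de_x^2+(\de_y+x\de_z)^2$ on the Heisenberg group.\medskip

(2). It contains the intrinsic sublaplacian of every equiregular sub-Riemannian manifold. Here $\sigma$ is the cometric multiplied by Popp's volume \cite{Mo,BR}.\medskip

(3). It contains operators of variable rank, such as $\de_x^2+x^{2k}\de_y^2$ and $\de_x^2+\de_y^2+x^2\de_z^2$. The latter annihilates functions which are not analytic (Baouendi and Goulaouic \cite{BG}).
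\end{example}

Here is the precise setting. Let $N$ be a connected real-analytic manifold without boundary, of dimension $n\geq2$. A \emph{conductivity} $\sigma$ is a symmetric contravariant $2$-tensor with values in densities, so that $\sigma(du,dv)$ can be integrated. The density $\LL u$ is defined by $\int v\,\LL u=-\int\sigma(du,dv)$ for $v\in C_0^\infty(N)$. We make three assumptions.
\begin{itemize}
\item[\textbf{(H.1)}] Every point has a coordinate neighborhood in which
\[ \sigma=\sum_{j=1}^m X_j\otimes X_j\,|dx| \]
for some real-analytic vector fields $X_1,\ldots,X_m$.
\item[\textbf{(H.2)}] These vector fields and their iterated commutators span the tangent space at every point.
\item[\textbf{(H.3)}] $\Omega\subset N$ is a connected, relatively compact open set which is the interior of its closure. The set $\Sigma\subseteq\de\Omega$ is relatively open and nonempty, and near each point of $\Sigma$ the domain $\Omega$ is one side of a real-analytic hypersurface.
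\end{itemize}
We call $F\in C_0^\infty(N)$ \emph{admissible} if $\supp F\cap\de\Omega\subset\Sigma$. The datum of the inverse problem is the quadratic form of the Dirichlet-to-Neumann map,
\begin{equation}\label{eq.DN}
 \Lambda(f):=\inf\Big\{\int_\Omega\sigma(dF,dF):\ F\text{ admissible},\ F|_\Sigma=f\Big\},\qquad f\in C_0^\infty(\Sigma).
\end{equation}
It is the power needed to maintain the voltage $f$ on $\Sigma$ while the rest of the boundary is grounded.

\begin{remark}[On the assumptions]\label{rem.H}
A point of a hypersurface is \emph{characteristic} if all the $X_j$ are tangent to the hypersurface there. By (H.2), the non-characteristic points of any hypersurface form a dense open subset, and $\sigma$ is nowhere zero.

Some condition like $\Omega=\operatorname{int}\overline\Omega$ is necessary, since removing a point from $\Omega$ does not change $\Lambda$. Nothing else is required of $\de\Omega\setminus\Sigma$.
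\end{remark}

The closest earlier result is the following.

\begin{ThmA}[\cite{LaU}]
A compact connected real-analytic Riemannian manifold with boundary, of dimension $n\geq3$, is determined up to an isometry by its Dirichlet-to-Neumann map on any nonempty open subset of the boundary.
\end{ThmA}

Our main result gathers Theorems \ref{th.boundary} and \ref{th.global} and Corollaries \ref{cor.popp} and \ref{cor.iso}. A point is \emph{regular} if, for every $l$, the span of the commutators of length at most $l$ has constant dimension near it. Regular points form a dense open set.

\begin{theorem}\label{th.main}
Let $(\Omega_i,\Sigma_i,\sigma_i)$, $i=1,2$, satisfy \emph{(H.1)--(H.3)}. Let $\psi:\Sigma_1\to\Sigma_2$ be a real-analytic diffeomorphism such that
\begin{equation}\label{eq.same}
 \Lambda_1(f\circ\psi)=\Lambda_2(f)\qquad\text{for every }f\in C_0^\infty(\Sigma_2).
\end{equation}

\emph{(I).} There is a $C^\infty$ diffeomorphism $\Phi:\Omega_1\to\Omega_2$ with $\Phi_*\sigma_1=\sigma_2$.\medskip

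\emph{(II).} $\Phi$ is real-analytic at every regular point. If neither $p\in\Sigma_1$ nor $\psi(p)$ is characteristic, then $\Phi$ extends analytically to a neighborhood of $p$, and the extension equals $\psi$ on $\Sigma_1$.\medskip

\emph{(III).} If $n\geq3$ and the $\sigma_i$ come from equiregular sub-Riemannian metrics as in Example \ref{ex.intro}(2), then $\Phi$ is a real-analytic isometry.\medskip

\emph{(IV).} Suppose that $\Omega_1=\Omega_2$, that $\psi$ is the identity, and that $\sigma_2=\gamma\sigma_1$ for a positive analytic function $\gamma$. If $\sigma_1$ has rank at least $2$ at some point of $\Sigma_1$, then $\gamma\equiv1$.
\end{theorem}

Analyticity cannot be weakened to smoothness.

\begin{theorem}\label{th.smooth}
There are a closed $4$-manifold $K$ and a family $\{\sigma_\lambda\}_{0\leq\lambda\leq\lambda_0}$, $\lambda_0>0$, of $C^\infty$ conductivities on $(-2,2)\times K$ with the following properties, where $\Omega=(-1,1)\times K$ and $\Sigma=\{1\}\times K$.\medskip

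\emph{(I).} The $\sigma_\lambda$ are pointwise positive multiples of $\sigma_0$, which is a sum of squares of four everywhere independent H\"ormander vector fields of step two.\medskip

\emph{(II).} They all have the same form \eqref{eq.DN}.\medskip

\emph{(III).} If $\lambda\neq\lambda'$, no diffeomorphism of $\Omega$ carries $\sigma_\lambda$ to $\sigma_{\lambda'}$.
\end{theorem}

\begin{remark}
The example uses the fact that $\Sigma\neq\de\Omega$. We do not decide the smooth problem with data on the whole boundary. Nor do we prove that $\Phi$ is analytic at all non-regular points.
\end{remark}

We now describe the proofs and their relation to earlier work. The plan is that of \cite{LeU,LaU}: first recover $\sigma$ near $\Sigma$, then continue the resulting local equivalence. For the first step we test $\Lambda$ on rapidly oscillating data, as in \cite{KV}. Since $\sigma$ provides no distance near a non-regular point, we use a harmonic function as the normal coordinate (Section \ref{sec:boundary}).

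For the second step we identify a point with the values taken there by all solutions, which is the Poisson embedding of \cite{LLS}. The proofs in \cite{LaU,LTU,LLS} rest on the analyticity of the Green function or of this embedding, and this is lost by Example \ref{ex.intro}(3). We therefore use the embedding only to obtain a smooth candidate for $\Phi$. Analyticity is then transported along flows that are canonically attached to $\sigma$ (Section \ref{sec:interior}). At regular points we use a geodesic flow, as in the classical continuation of analytic isometries. To cross a hypersurface of non-regular points, we show that it carries a canonical harmonic defining function.

One more difficulty has no counterpart on smooth Riemannian manifolds. Even in a smooth domain, solutions need not attain their boundary values at characteristic points \cite{HH}. Hence the embedding alone does not prevent an interior point of $\Omega_1$ from corresponding to a boundary point of $\Omega_2$. In Section \ref{sec:global} we show that such interior points would be removable singularities. We then exclude them by Harnack's inequality and the blow-up of the Green function at its pole, adapting the argument by which Fuglede \cite{Fu} proves that harmonic morphisms are open.

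Parts (III) and (IV) are deduced in Section \ref{sec:appl}, and Theorem \ref{th.smooth} is proved in Section \ref{sec:smooth}. The passage from a failure of unique continuation to non-uniqueness with local data is due to Daud\'e, Kamran and Nicoleau \cite{DKN}, who applied it to H\"older continuous Riemannian metrics. Bahouri \cite{Ba} showed that unique continuation can fail for sums of squares perturbed by a smooth potential. We need a real solution and no potential, and we construct one by the exchange of modes of Pli\'s \cite{Pl} and Miller \cite{Mi}.

\section{Notation and some known results}\label{sec:known}

Until Section \ref{sec:smooth} we assume (H.1)--(H.3). A distribution $u$ is called \emph{harmonic} if $\LL u=0$. We write $\E_O(u,v)=\int_O\sigma(du,dv)$ and $\E_O(u)=\E_O(u,\bar u)$, and we omit $O$ when it is clear. Lebesgue and Sobolev norms refer to a fixed smooth positive density $\mu$.

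\begin{ThmB}[H\"ormander \cite{Ho}]
For every relatively compact open set $O$ there are $\epsilon,C>0$ such that $\|\varphi\|_{H^\epsilon}^2\leq C(\E(\varphi)+\|\varphi\|_{L^2}^2)$ for $\varphi\in C_0^\infty(O)$, and such that $\LL u\in H^r_{\rm loc}(O)$ implies $u\in H^{r+\epsilon}_{\rm loc}(O)$. In particular, harmonic distributions are smooth.
\end{ThmB}

\begin{ThmC}[Bony \cite{Bo}]
Let $O\subseteq N$ be open and connected.

\emph{(1).} If $W$ is a nonempty proper open subset of $O$, there are a coordinate ball $B\subset W$ and a point of $\de B\cap(O\setminus W)$ at which $\de B$ is not characteristic.

\emph{(2).} A harmonic function on $O$ that vanishes on a nonempty open subset vanishes identically.

\emph{(3).} For $x,x'\in O$ there is $C$ such that $u(x)\leq Cu(x')$ for all nonnegative harmonic functions $u$ on $O$.
\end{ThmC}

Statement (1) combines Chow's theorem with Bony's theorem that a closed set is invariant under any vector field orthogonal to all its exterior normals. Only (2) uses analyticity.\medskip

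Fix a relatively compact open set $\Omega'\supset\overline\Omega$ with $\overline{\Omega'}\neq N$. Then
\begin{equation}\label{eq.poincare}
 \|\varphi\|_{L^2}^2\leq C\,\E(\varphi)\qquad\text{for }\varphi\in C_0^\infty(\Omega').
\end{equation}
Otherwise Theorem B and Rellich's theorem would give a nonzero harmonic function on $N$ supported in $\overline{\Omega'}$, against Theorem C(2).

Let $\HH\subset L^2(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\E^{1/2}$. It contains the restriction to $\Omega$ of every admissible function vanishing on $\Sigma$. Given $f\in C_0^\infty(\Sigma)$ and an admissible extension $F$, there is thus a unique harmonic $u_f\in F+\HH$, and it does not depend on $F$. The bilinear form associated with \eqref{eq.DN} satisfies
\begin{equation}\label{eq.bilinear}
 \Lambda(f,G|_\Sigma)=\E_\Omega(u_f,G)\qquad\text{for every admissible }G.
\end{equation}

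Next we recall Popp's construction \cite{Mo,BR}, in a form that remains meaningful at non-regular points. In a connected chart as in (H.1), let $X_{[I]}$ be the nested commutator associated with a multi-index $I$ of length $|I|$. Let $D_l(x)$ be the span of the $X_{[I]}(x)$ with $|I|\leq l$, and $D_0=0$. By analyticity, the regular points are those at which every $\dim D_l$ is maximal. Let $Q$ be the value of $\sum_l l\dim(D_l/D_{l-1})$ at these points, and set
\begin{equation}\label{eq.rho}
 \varrho_\sigma:=\frac1{n!}\sum_{|I_1|+\cdots+|I_n|=Q}\det\big(X_{[I_1]},\ldots,X_{[I_n]}\big)^2\,|dx|^{Q-2}.
\end{equation}

\begin{lemma}\label{lem.rho}
The number $Q$ and the analytic $(Q-2)$-density $\varrho_\sigma$ depend only on $\sigma$. The density is positive at regular points and zero elsewhere, and $\varrho_{c\sigma}=c^Q\varrho_\sigma$ for every positive function $c$.
\end{lemma}

\begin{proof}
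The least total length of a basis of commutators at $x$ is $\sum_{l\geq0}(n-\dim D_l(x))$. It equals $Q$ at regular points and is larger elsewhere. This identifies the zero set.

On the regular set, $D_1$ is the range of $\sigma$ and $D_{l+1}=D_l+[D_1,D_l]$. So the $D_l$ and $Q$ depend only on $\sigma$, and the commutator induces bundle maps $\pi_l:D_1^{\otimes l}\to D_l/D_{l-1}$. A nonzero term of \eqref{eq.rho} has exactly $\dim(D_l/D_{l-1})$ entries of length $l$. Choose a basis of determinant one adapted to the flag $(D_l)$. The matrices in \eqref{eq.rho} become block triangular, and the Cauchy--Binet formula shows that the coefficient of $|dx|^{Q-2}$ is $\prod_l\det T_l$. Here $T_l$ is the image under $\pi_l$ of the $l$-th tensor power of $\sum_jX_j\otimes X_j$.

This expression does not depend on the choice of the $X_j$, and it is multiplied by $c^Q$ when $\sigma$ is multiplied by $c$. If $|dx|=J|dy|$, passing to the coordinates $y$ multiplies $\sum_jX_j\otimes X_j$ by $J$ and squared determinants by $J^{-2}$. Hence the coefficient is multiplied by $J^{Q-2}$, as it should be. All these identities extend to non-regular points by continuity.
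\end{proof}

We have $Q\geq n$. If $Q=2$, then $n=2$ and $\LL$ is elliptic at regular points. For equiregular structures the proof uses only smoothness.

\section{Two families of harmonic functions}\label{sec:harmonic}

We first show that the functions $u_f$ separate points and tangent vectors. The argument is the usual duality between Runge approximation and unique continuation (compare \cite{LLS}).

\begin{lemma}\label{lem.runge}
Let $\Sigma'\subseteq\Sigma$ be open and nonempty, and let $x\neq x'$ in $\Omega$. As $f$ ranges over $C_0^\infty(\Sigma')$, neither $u_f(x)$ nor $u_f(x)-u_f(x')$ is always zero, and the covectors $du_f(x)$ span $T_x^*N$.
\end{lemma}

\begin{proof}
Let $T$ be a distribution of order at most one, with finite support in $\Omega$, such that $T(u_f)=0$ for all $f\in C_0^\infty(\Sigma')$. We must show that $T=0$.

Take a small coordinate ball $B$ around a point of $\Sigma'$, with $B\cap\de\Omega\subset\Sigma'$, and put $\Omega^+=\Omega\cup B$. For a test density $\varphi$ on $\Omega^+$, let $\mathcal G\varphi\in\HH$ solve $\LL\mathcal G\varphi=\varphi$ in $\Omega$. By Theorem B and the closed graph theorem, $\mathcal G$ is continuous into $C^\infty(\Omega)$. So $v(\varphi):=T(\mathcal G\varphi)$ is a distribution on $\Omega^+$, and it vanishes on $B\setminus\overline\Omega$.

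If $F\in C_0^\infty(\Omega^+)$, then $\mathcal G\LL F=F-u_{F|_\Sigma}$, and therefore $v(\LL F)=T(F)$. Thus $\LL v=T$. Since $\Omega^+\setminus\supp T$ is connected, Theorem C(2) gives $\supp v\subseteq\supp T$. If $v\neq0$, it is a finite combination of derivatives of Dirac masses. As $\sigma$ is nowhere zero, $\LL v$ then has order at least two, which is impossible. Hence $v=0$ and $T=0$.
\end{proof}

The next lemma is a qualitative form of the blow-up of the Green function at its pole. Sharp estimates are in \cite{NSW,SC}; we give a direct proof which covers $n=2$ too.

\begin{lemma}\label{lem.pole}
Let $y_0\in\de\Omega$ and $y_*\in\Omega$. There are functions $g_j\geq0$, each harmonic in a neighborhood of $\overline\Omega$, such that $g_j(y_*)$ is bounded and $g_j(y_0)\to\infty$.
\end{lemma}

\begin{proof}
Let $A$ be the self-adjoint operator on $L^2(\Omega',\mu)$ defined by the closure of $\E$ on $C_0^\infty(\Omega')$. It is invertible by \eqref{eq.poincare}, and $e^{-sA}$ preserves positivity because $\E$ is a Dirichlet form.

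By (H.3) we can choose smooth $\varphi_j\geq0$ of integral one, whose supports lie in $\Omega'\setminus\overline\Omega$ and shrink to $y_0$. Put $g_j=A^{-1}\varphi_j\geq0$. The integrals $\int g_j\,d\mu=\int\varphi_j\,A^{-1}1\,d\mu$ are bounded, since $A^{-1}1$ is smooth. By Theorem B and the closed graph theorem, evaluation at $y_*$ is continuous on the harmonic functions in $L^1(\Omega)$. So $g_j(y_*)$ is bounded.

By Theorem B, $\bigcap_k\operatorname{Dom}(A^k)$ embeds continuously in $C^\infty(\Omega')$. For $s>0$ there is thus $k_s\in L^2$ with $(e^{-sA}v)(y_0)=\langle v,k_s\rangle$ for all $v\in L^2$. Since $g_j-e^{-2sA}g_j=\int_0^{2s}e^{-rA}\varphi_j\,dr\geq0$, we have
\[
 g_j(y_0)\geq\langle\varphi_j,e^{-sA}A^{-1}k_s\rangle\longrightarrow\langle A^{-1}k_s,k_s\rangle\qquad\text{as }j\to\infty.
\]
For $\chi\in C_0^\infty(\Omega')$, the Cauchy--Schwarz inequality gives
\[
 |(e^{-sA}\chi)(y_0)|^2\leq\E(\chi)\,\langle A^{-1}k_s,k_s\rangle\leq\E(\chi)\,\liminf_j g_j(y_0).
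\]
As $s\to0$, the left side tends to $|\chi(y_0)|^2$. Finally, $\E$ is dominated near $y_0$ by the Euclidean Dirichlet integral, and $n\geq2$. So we can have $\chi(y_0)=1$ with $\E(\chi)$ arbitrarily small.
\end{proof}

\section{Determination at the boundary}\label{sec:boundary}

From here to the end of Section \ref{sec:appl}, the hypotheses of Theorem \ref{th.main} are in force. We identify $\Sigma_1$ with $\Sigma_2$ through $\psi$ and call it $\Sigma$. The solution on $\Omega_i$ with datum $f$ is denoted by $u_f^i$.

\begin{theorem}\label{th.boundary}
Let $p\in\Sigma$ be non-characteristic for $\sigma_1$ and for $\sigma_2$. There is an analytic diffeomorphism $\Phi_p:B_1\to B_2$ between neighborhoods of $p$ in the two manifolds which is the identity on $\Sigma$, maps $B_1\cap\Omega_1$ onto $B_2\cap\Omega_2$, and satisfies $(\Phi_p)_*\sigma_1=\sigma_2$. Moreover,
\begin{equation}\label{eq.matchbdry}
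 u_f^1=u_f^2\circ\Phi_p\quad\text{on }B_1\cap\Omega_1,\qquad\text{for every }f\in C_0^\infty(\Sigma).
\end{equation}
\end{theorem}

The proof rests on two lemmas. If $t$ is a defining function of a hypersurface $Z$, its \emph{flux} is the density $\nu_t$ on $Z$ given by $\sigma(dt,dt)=\nu_t\,|dt|$ along $Z$. Note that $\nu_{\phi t}=\phi\,\nu_t$ for every function $\phi>0$.

\begin{lemma}\label{lem.normal}
Let $Z$ be an analytic hypersurface, non-characteristic at $p$, with a chosen side. Any analytic coordinates $x=(x_1,\ldots,x_{n-1})$ on $Z$ extend to analytic coordinates $(x,t)$ near $p$ in which the chosen side is $\{t>0\}$ and
\begin{equation}\label{eq.normal}
 \sigma=\Big(\de_t\otimes\de_t+\sum_{\alpha,\beta<n}a^{\alpha\beta}(x,t)\,\de_\alpha\otimes\de_\beta\Big)|dx\,dt|.
\end{equation}
\end{lemma}

The matrix $a$ is nonnegative, and by (H.2) it is not identically zero. Hence $a=t^{2k}\tilde a$ for an integer $k\geq0$, with $\tilde a$ analytic and $\tilde a(\cdot,0)\not\equiv0$. We write $a(x,t;\xi)$ for the associated quadratic form.

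\begin{lemma}\label{lem.wkb}
Let $\xi\in\R^{n-1}$, and let $\chi$ be a test function on $Z$ such that $\tilde a(x,0;\xi)>0$ on $\supp\chi$. Let $\mathcal S$ be the space of smooth functions $w(x,s)$, $s\geq0$, that vanish for $x\notin\supp\chi$ and decrease rapidly in $s$ together with all their derivatives. Let $\zeta(t)$ be a cut-off function with small support, equal to $1$ near $0$.

There are $w_0,w_1,\ldots\in\mathcal S$, where $w_0$ is $\chi$ times a positive function, with the following property. For $\tau\geq1$, $h=\tau^{-1/(k+1)}$ and any $J$, the function
\[
 v=e^{i\tau x\cdot\xi}\,\zeta(t)\sum_{j=0}^Jh^jw_j(x,t/h)
\]
equals $e^{i\tau x\cdot\xi}\chi$ on $Z$, and $\LL v=O(h^{J-1})$ uniformly on $\{t\geq0\}$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{th.boundary}]
Apply Lemma \ref{lem.normal} in both manifolds, starting from the same coordinates on $\Sigma$. Let $\Phi_p$ be the identity map in the resulting coordinates, on a small box. We have two matrices $a_i=t^{2k_i}\tilde a_i$, and we claim that $a_1=a_2$.

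If not, $a_1-a_2=t^lb$ with $b$ analytic and $b(\cdot,0)\not\equiv0$. By analyticity there is $(x_0,\xi)$ at which $b(x,0;\xi)$, $\tilde a_1(x,0;\xi)$ and $\tilde a_2(x,0;\xi)$ are all nonzero. Take a real $\chi\not\equiv0$ supported so close to $x_0$ that these three functions keep their signs on $\supp\chi$. Let $v_1,v_2$ be given by Lemma \ref{lem.wkb}, with scales $h_1,h_2$ and leading profiles $w_{1,0},w_{2,0}$. We regard both as functions on either domain. They have the same boundary value $f=e^{i\tau x\cdot\xi}\chi$, and their energies are $O(\tau^2)$.

Since $v_i-u_f^i\in\HH_i$, estimate \eqref{eq.poincare} gives $\E_i(v_i-u^i_f)^{1/2}\leq C\|\LL_iv_i\|_{L^2}$. Given $M$, for $J$ large we obtain from \eqref{eq.bilinear}
\begin{align*}
 \Lambda_1(f,\bar f)&=\E_1(u_f^1,\bar v_2)=\E_1(v_1,\bar v_2)+O(\tau^{-M}),\\
 \Lambda_2(f,\bar f)&=\E_2\big(v_1,\overline{u_f^2}\big)=\E_2(v_1,\bar v_2)+O(\tau^{-M}).
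\end{align*}
The left sides are equal by \eqref{eq.same}, so
\begin{equation}\label{eq.aless}
 \int_{t>0}t^l\sum_{\alpha,\beta}b^{\alpha\beta}\,\de_\alpha v_1\,\de_\beta\bar v_2\,dx\,dt=O(\tau^{-M}).
\end{equation}
Put $h=\min(h_1,h_2)$ and $\kappa_i=\lim_{\tau\to\infty}h/h_i\in\{0,1\}$. At least one $\kappa_i$ equals $1$. Substituting $t=hs$ and using dominated convergence, we see that the left side of \eqref{eq.aless} is
\[
 \tau^2h^{l+1}\bigg(\int_{s>0}s^l\,b(x,0;\xi)\,w_{1,0}(x,\kappa_1s)\,w_{2,0}(x,\kappa_2s)\,dx\,ds+o(1)\bigg).
\]
The integrand has constant sign and is not identically zero. Since $h\geq1/\tau$, this contradicts \eqref{eq.aless} for $M>l$. Thus $(\Phi_p)_*\sigma_1=\sigma_2$.

Now let $f\in C_0^\infty(\Sigma)$ be arbitrary. Define $w=u_f^1-u_f^2\circ\Phi_p$ for $t>0$, and $w=0$ for $t<0$. Each $u_f^i$ is a limit, in $L^2$ and in energy, of smooth functions equal to $f$ on $\Sigma$. The boundary terms therefore cancel when we integrate by parts, and for $\varphi\in C_0^\infty(B_1)$ we get
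\[
 \int w\,\LL_1\varphi=-\Lambda_1(f,\varphi|_\Sigma)+\Lambda_2(f,\varphi|_\Sigma)=0.
\]
So $w$ is harmonic in the box, and Theorem C(2) gives \eqref{eq.matchbdry}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.normal}]
The Cauchy--Kovalevskaya theorem provides an analytic harmonic function $t$ which vanishes on $Z$, is positive on the chosen side, and has flux $|dx|$. The line field $\sigma(dt,\cdot)$ is transverse to $Z$. Extend the $x_\alpha$ so that they are constant along its integral curves. Then $\sigma^{t\alpha}=0$, and the equation $\LL t=0$ reads $\de_t\sigma^{tt}=0$. The choice of the flux gives $\sigma^{tt}=1$ on $Z$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.wkb}]
With $t=hs$, the operator $h^2e^{-i\tau x\cdot\xi}\LL\,e^{i\tau x\cdot\xi}$ becomes
\[
 \de_s^2+s^{2k}\sum_{\alpha,\beta}(i\xi_\alpha+h^{k+1}\de_\alpha)\,\tilde a^{\alpha\beta}(x,hs)\,(i\xi_\beta+h^{k+1}\de_\beta).
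\]
Its Taylor expansion in $h$ is $\sum_jh^jP_j$, where $P_0=\de_s^2-c(x)s^{2k}$ and $c(x)=\tilde a(x,0;\xi)$. The coefficients of each $P_j$ are polynomials in $s$, so $P_j$ preserves $\mathcal S$.

The substitution $r=c(x)^{1/(2k+2)}s$ turns $P_0$ into a positive multiple of $\de_r^2-r^{2k}$. On $[0,\infty)$, this operator annihilates a positive Schwartz function $\omega$ with $\omega(0)=1$, namely a multiple of $\sqrt r\,K_{1/(2k+2)}\big(r^{k+1}/(k+1)\big)$. By variation of constants, it maps the Schwartz functions vanishing at $0$ isomorphically onto the Schwartz space of the half-line.

Take $w_0=\chi(x)\,\omega(r)$, and solve successively $P_0w_j=-\sum_{i=1}^jP_iw_{j-i}$ in $\mathcal S$ with $w_j(x,0)=0$. The Taylor remainder contributes $O(h^{J+1})$ to $h^2\LL v$, and the derivatives of $\zeta$ contribute $O(h^\infty)$.
\end{proof}

\section{Continuation in the interior}\label{sec:interior}

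We say that $x\in\Omega_1$ and $y\in\Omega_2$ are \emph{matched} if $u_f^1(x)=u_f^2(y)$ for all $f\in C_0^\infty(\Sigma)$. The matched pairs form a closed subset of $\Omega_1\times\Omega_2$. By Lemma \ref{lem.runge} it is the graph of an injective map $\Phi$, defined on some subset of $\Omega_1$.

Let $W$ be the set of points near which $\Phi$ is defined, is an analytic local diffeomorphism, and satisfies $\Phi_*\sigma_1=\sigma_2$. It is open, and by Theorem \ref{th.boundary} it is nonempty. In particular $\sigma_1$ and $\sigma_2$ have the same $Q$. We write $\varrho_i=\varrho_{\sigma_i}$.

\begin{theorem}\label{th.interior}
Let $(x_0,y_0)\in\Omega_1\times\Omega_2$ lie in the closure of the graph of $\Phi|_W$. Then $\Phi$ is a $C^\infty$ diffeomorphism from a neighborhood $V$ of $x_0$ onto a neighborhood of $y_0$, it satisfies $\Phi_*\sigma_1=\sigma_2$ on $V$, and every regular point of $V$ belongs to $W$.
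\end{theorem}

By Lemma \ref{lem.runge} there are $f_1,\ldots,f_n$ such that $H_i=(u^i_{f_1},\ldots,u^i_{f_n})$ is a smooth chart at $x_0$ for $i=1$ and at $y_0$ for $i=2$. Indeed, each condition can be met separately, and along the segment joining the two choices both Jacobians are nonzero polynomials. Since $H_1(x_0)=H_2(y_0)$, we obtain a smooth diffeomorphism
\[
 \Psi:=H_2^{-1}\circ H_1:V\longrightarrow V'
\]
between connected neighborhoods of $x_0$ and $y_0$. Every matched pair in $V\times V'$ lies on its graph.

Let $W_0$ be the set of points of $V\cap W$ near which $\Phi=\Psi$. It is open and nonempty. By Lemma \ref{lem.rho} and continuity,
\begin{equation}\label{eq.closure}
 \Psi^*\sigma_2=\sigma_1\quad\text{and}\quad\Psi^*\varrho_2=\varrho_1\qquad\text{on }V\cap\overline{W_0}.
\end{equation}
Let $R$ be the set of regular points of $V$.

\begin{proposition}\label{prop.regular}
Every connected component of $R$ that meets $W_0$ is contained in $W_0$.
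\end{proposition}

\begin{proposition}\label{prop.cross}
Suppose that, in an open set $O\subseteq V$, the zero set of $\varrho_1$ is an analytic hypersurface $Z$ which divides $O$ into two connected sides $O^+$ and $O^-$. If $O^+\subset W_0$, then $W_0$ meets $O^-$.
\end{proposition}

These two statements imply the theorem, as follows.

\begin{proof}[Proof of Theorem \ref{th.interior}]
The zero set of $\varrho_1$ has a locally finite stratification by analytic submanifolds of positive codimension (see \cite{BM}). The union $S_1$ of the strata of codimension at least two is closed, and $V\setminus S_1$ is connected. Outside $S_1$, the zero set is locally an analytic hypersurface.

Let $R^+$ be the union of the components of $R$ that are contained in $W_0$, and let $R^-=R\setminus R^+$. By Proposition \ref{prop.regular}, $R^+$ is nonempty and $R^-$ does not meet $W_0$. Suppose that $R^-\neq\varnothing$. The closures of $R^+$ and $R^-$ cover the connected set $V\setminus S_1$, so they have a common point there. Near this point the zero set of $\varrho_1$ is a hypersurface with one side in $R^+$ and the other in $R^-$. This contradicts Proposition \ref{prop.cross}.

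Hence $R\subseteq W_0$. As $R$ is dense, every $x\in V$ is matched with $\Psi(x)$, and \eqref{eq.closure} holds on all of $V$.
\end{proof}

Both propositions use the following observation.

\begin{lemma}\label{lem.extend}
Let $x_1\in V$, and let $\Theta$ be an analytic map defined near $x_1$. Suppose that $\Theta=\Psi$ on an open subset of $W_0$ whose closure contains $x_1$. Then $x_1\in W_0$.
\end{lemma}

\begin{proof}
The maps $\Theta$ and $\Psi$ have the same $1$-jet at $x_1$. So $\Theta$ maps a small connected neighborhood of $x_1$ diffeomorphically into $V'$. On this neighborhood $\Theta^*\sigma_2=\sigma_1$, by analytic continuation. Each $u_f^1-u_f^2\circ\Theta$ is then harmonic there and vanishes on an open subset. By Theorem C(2) it vanishes identically. Thus $\Theta=\Phi=\Psi$ near $x_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.regular}]
If the statement fails, Theorem C(1) gives a coordinate ball $B=\{\beta>0\}\subset W_0\cap R$, where $\beta(x)=r^2-|x-c|^2$, and a point $x_1\in\de B\cap(R\setminus W_0)$ at which $\sigma_1(d\beta,d\beta)>0$. By \eqref{eq.closure}, $\Psi(x_1)$ is regular too.

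If $Q=2$, both operators are elliptic near these points. Then $H_1$ and $H_2$ are analytic there, and Lemma \ref{lem.extend} with $\Theta=\Psi$ gives $x_1\in W_0$, a contradiction.

Let $Q>2$. Over the regular sets, the Hamiltonians
\[
 \mathsf h_i(\xi):=\sigma_i(\xi,\xi)\big/\varrho_i^{1/(Q-2)}
\]
are analytic functions on the cotangent bundles. Let $\phi_i^s$ be their flows, $\pi$ the projection to the base, and $\widehat\Psi$ the cotangent lift of $\Psi$. By \eqref{eq.closure}, $\mathsf h_1=\mathsf h_2\circ\widehat\Psi$ over $B$. So $\widehat\Psi$ sends trajectories lying over $B$ to trajectories.

Put $\lambda(x,s)=\phi_1^s(d\beta(x))$. The $s$-derivative of $\beta(\pi\lambda(x,s))$ at $(x_1,0)$ is $2\mathsf h_1(d\beta(x_1))>0$. Hence there are $s_0,c_0>0$ such that
\[
 \beta(\pi\lambda(x,s))\geq\beta(x)+c_0s\qquad\text{for $x$ near $x_1$ and }0\leq s\leq s_0.
\]
For $x\in B$ near $x_1$, the curve $\pi\lambda(x,\cdot)$ therefore stays in $B$, and $\widehat\Psi\lambda(x,\cdot)$ is a trajectory of $\mathsf h_2$ on $[0,s_0]$. By continuity, $\widehat\Psi\lambda(x_1,\cdot)$ is a trajectory as well. It follows that
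\[
 \Theta(x):=\pi\,\phi_2^{-s_0}\,\widehat\Psi\,\lambda(x,s_0)
\]
is defined near $x_1$ and equals $\Psi$ on $B$. It is analytic, because $\pi\lambda(x_1,s_0)\in B$ and $\Psi$ is analytic on $B$. Lemma \ref{lem.extend} again gives the contradiction $x_1\in W_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.cross}]
By \eqref{eq.closure}, the smooth hypersurface $Z'=\Psi(Z)$ lies in the zero set of $\varrho_2$. For dimensional reasons, no open piece of it lies in the union of the strata of codimension at least two. We can therefore choose $x_1\in Z$, and shrink $O$ around it, so that:
\begin{itemize}
\item $Z'$ is an analytic hypersurface;
\item $Z$ is non-characteristic, and hence so is $Z'$;
\item $\varrho_1$ and $\varrho_2$ vanish to constant order along $Z$ and $Z'$.
\end{itemize}
By \eqref{eq.closure} the two orders are the same number $l>0$.

Let $t$ be a smooth defining function of $Z$, positive on $O^+$. Besides its flux $\nu_t$, it determines the positive $(Q-2)$-density
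\[
 r_t:=\big(t^{-l}\varrho_1\big)\big|_Z\big/|dt|^{Q-2}
\]
on $Z$. Replacing $t$ by $\phi t$ multiplies the function $\nu_t^{Q-2}/r_t$ by $\phi^{\,l+2(Q-2)}$, and this exponent is positive. So the condition
\begin{equation}\label{eq.canonical}
 \nu_t^{Q-2}=r_t
\end{equation}
determines $dt$ along $Z$ uniquely, and the result is analytic. By the Cauchy--Kovalevskaya theorem, near $x_1$ there is an analytic harmonic defining function $t_1$ satisfying \eqref{eq.canonical}. Define $t_2$ in the same way, starting from $\sigma_2$, $Z'$ and the side $\Psi(O^+)$.

By \eqref{eq.closure}, the smooth function $t_2\circ\Psi$ is harmonic on $O^+$ and also satisfies \eqref{eq.canonical}. Thus $t_1-t_2\circ\Psi$ vanishes to second order on $Z$. Its product with the indicator function of $O^+$ is therefore a harmonic distribution near $x_1$. By Theorem C(2), $t_1=t_2\circ\Psi$ on $O^+$, after shrinking $O$ once more.

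Consequently $\Psi$ intertwines, on $O^+$, the analytic vector fields
\[
 Y_i:=\sigma_i(dt_i,\cdot)/\sigma_i(dt_i,dt_i).
\]
Since $Y_1t_1=1$, the forward flow of $Y_1$ enters $O^+$ and stays there for a short time. For small $s_0>0$, the map
\[
 \Theta:=e^{-s_0Y_2}\circ\Psi\circ e^{s_0Y_1}
\]
is then analytic near $x_1$ and equals $\Psi$ on $O^+$. By Lemma \ref{lem.extend}, the open set $W_0$ contains $x_1$, and so it meets $O^-$.
\end{proof}

\section{From local to global}\label{sec:global}

By Theorem \ref{th.interior}, the closure of the graph of $\Phi|_W$ in $\Omega_1\times\Omega_2$ is the graph of a smooth diffeomorphism
\[
 \Phi:U_1\longrightarrow U_2
\]
between open sets $U_i\subseteq\Omega_i$. It satisfies $\Phi_*\sigma_1=\sigma_2$ and $u_f^1=u_f^2\circ\Phi$. It is analytic at regular points, and it extends all the maps $\Phi_p|_{B_1\cap\Omega_1}$ of Theorem \ref{th.boundary}. Parts (I) and (II) of Theorem \ref{th.main} thus reduce to the next result.

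\begin{theorem}\label{th.global}
$U_1=\Omega_1$ and $U_2=\Omega_2$.
\end{theorem}

\begin{proposition}\label{prop.remove}
The set $E=\Omega_1\setminus U_1$ has measure zero, and every bounded harmonic function on $U_1$ extends to a harmonic function on $\Omega_1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th.global}]
Suppose that $x_0\in E$. By Proposition \ref{prop.remove} there are $x_k\in U_1$ with $x_k\to x_0$, and we may assume that $\Phi(x_k)\to y_0\in\overline{\Omega_2}$. Since the graph of $\Phi$ is closed in $\Omega_1\times\Omega_2$, we have $y_0\in\de\Omega_2$.

Fix $x_*\in U_1$, and let $g_j$ be given by Lemma \ref{lem.pole} for $\Omega_2$, with $y_*=\Phi(x_*)$. Each $g_j\circ\Phi$ is bounded and harmonic on $U_1$. It therefore extends to a nonnegative harmonic function on $\Omega_1$, whose value at $x_0$ is $g_j(y_0)$. Theorem C(3) gives $g_j(y_0)\leq Cg_j(y_*)$ with $C$ independent of $j$. This contradicts Lemma \ref{lem.pole}. Hence $U_1=\Omega_1$, and $U_2=\Omega_2$ by symmetry.
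\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.remove}]
Fix $\Phi_p:B_1\to B_2$ as in Theorem \ref{th.boundary}, and let $x_0\in\Omega_1$. By Lemma \ref{lem.runge} there is $f\in C_0^\infty(\Sigma\cap B_2)$ such that $u:=u_f^1>2$ on a small ball $O$ around $x_0$. Choose an extension $F\in C_0^\infty(B_2)$ of $f$, and $\varphi_j\in C_0^\infty(\Omega_2)$ such that $F+\varphi_j\to u_f^2$ in energy and almost everywhere. Define
\[
 z_j=(F+\varphi_j)\circ\Phi\quad\text{on }U_1,\qquad z_j=0\quad\text{on }E.
\]
The set $\Phi^{-1}(\supp\varphi_j)$ is closed in $\Omega_1$, because the graph of $\Phi$ is closed. So is $\Phi^{-1}(\supp F)=\Omega_1\cap\Phi_p^{-1}(\supp F)$. Hence $z_j$ is smooth on $\Omega_1$ and vanishes near $E$. Since $\Phi$ preserves energy, $\E_{U_1}(z_j-u)\to0$. Moreover $z_j\to u$ almost everywhere on $U_1$.

Let $\theta:\R\to[0,1]$ be smooth, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. The functions $\eta_j=\theta(z_j)$ vanish near $E$ and converge to $\mathbf 1_{U_1}$ almost everywhere on $O$. By dominated convergence,
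\begin{equation}\label{eq.eta}
 \E_O(\eta_j)\leq2\|\theta'\|_\infty^2\,\E_{U_1}(z_j-u)+2\int_{O\cap U_1}\theta'(z_j)^2\,\sigma_1(du,du)\longrightarrow0.
\end{equation}
It follows that $\mathbf 1_{U_1}$ is a harmonic distribution on $O$, and hence on $\Omega_1$, because $x_0$ was arbitrary. By Theorem B it agrees almost everywhere with a continuous function. As $\Omega_1$ is connected and $U_1\neq\varnothing$, the set $E$ is null.

Now let $w$ be bounded and harmonic on $U_1$, and let $\chi\in C_0^\infty(O)$. Testing the equation with $(\chi\eta_j)^2w\in C_0^\infty(U_1)$ gives
\[
 \int(\chi\eta_j)^2\,\sigma_1(dw,dw)\leq4\|w\|_\infty^2\,\E(\chi\eta_j).
\]
By \eqref{eq.eta} and Fatou's lemma, $\sigma_1(dw,dw)$ is locally integrable on $O$. Testing with $\chi\eta_j$ and letting $j\to\infty$ then gives $\E_{U_1}(w,\chi)=0$. Therefore
\[
 \int w\,\LL_1\chi=-\lim_j\E(\eta_jw,\chi)=-\E_{U_1}(w,\chi)=0.
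\]
So $w$ is a harmonic distribution on $\Omega_1$, and Theorem B provides the extension.
\end{proof}

\section{Applications to metrics and to isotropic conductivities}\label{sec:appl}

\begin{corollary}\label{cor.popp}
Part \emph{(III)} of Theorem \ref{th.main} holds.
\end{corollary}

\begin{proof}
Every point is regular, so $\Phi$ is analytic. Since $\Phi_*\sigma_1=\sigma_2$, the map $\Phi$ preserves the horizontal distributions and multiplies the metric by a positive function $c$. Multiplying a metric by $c$ multiplies its cometric by $c^{-1}$ and its Popp volume by $c^{Q/2}$. Thus $c^{Q/2-1}=1$. As $Q\geq n\geq3$, we get $c=1$.
\end{proof}

\begin{corollary}\label{cor.iso}
Part \emph{(IV)} of Theorem \ref{th.main} holds.
\end{corollary}

\begin{proof}
Choose a non-characteristic $p\in\Sigma$ at which $\sigma_1$ has rank at least $2$. In the coordinates \eqref{eq.normal} for $\sigma_1$, we then have $a\neq0$ near $p$. The map $\Phi_p$ fixes $\{t=0\}$ pointwise and preserves its sides. Regarding $\sigma_1$ as a matrix, it satisfies
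\begin{equation}\label{eq.conf}
 D\Phi_p\,\sigma_1\,D\Phi_p^{T}=c\,(\sigma_1\circ\Phi_p)
\end{equation}
for a positive analytic function $c$.

On $\{t=0\}$ this reads $v\otimes v+a=c\,(\de_t\otimes\de_t+a)$, where $v=\de_t\Phi_p$. Contracting with $dt$ shows that $v$ is parallel to $\de_t$. Then $a=ca$, so $c=1$ and $v=\de_t$.

If $\Phi_p$ is not the identity, we can therefore write $\Phi_p=\mathrm{id}+t^l\,Y(x)+O(t^{l+1})$ with $l\geq2$ and $Y\not\equiv0$. Now \eqref{eq.conf} becomes
\[
 (c-1)\,\sigma_1=l\,t^{l-1}\,(Y\otimes\de_t+\de_t\otimes Y)+O(t^l).
\]
The tangential block gives $c-1=O(t^l)$, and then $Y\equiv0$, a contradiction. So $\Phi_p$ is the identity and $\gamma=1$ near $p$. By analyticity, $\gamma\equiv1$.
\end{proof}

The rank condition in (IV) is automatic on Carnot groups, and more generally whenever $\sigma_1$ has constant rank.

\section{The smooth case}\label{sec:smooth}

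In this section we prove Theorem \ref{th.smooth}. Let $K$ be the compact quotient of $\R^4$ by the maps
\[
 (x,y,z,w)\mapsto(x+k_1,\ y+k_2,\ z+k_3+k_1y,\ w+k_4),\qquad k\in\Z^4.
\]
It is the product of the Heisenberg nilmanifold with a circle. Lebesgue measure, the divergence-free vector fields $X=\de_x$, $Y=\de_y+x\de_z$, $\de_z$, $\de_w$, and the dilation $\delta(x,y,z,w)=(2x,2y,4z,2w)$ all descend to $K$.

\begin{proposition}\label{prop.nonucp}
On $\R_t\times K$ there are a smooth conductivity $\sigma$, which is a sum of squares of four everywhere independent H\"ormander vector fields of step two, and a real smooth harmonic function $u$ which vanishes for $t\geq0$ but not identically on $(-1,0)\times K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th.smooth}]
We follow \cite{DKN}. For small $\lambda$, the harmonic function $h=1+\lambda u$ is positive on $(-2,2)\times K$. Put $\sigma_\lambda=h^2\sigma$, so that (I) holds.

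Multiplication by $h$ permutes the admissible functions and does not change their values on $\Sigma$. For admissible $F$,
\[
 \sigma\big(d(hF),d(hF)\big)=\sigma_\lambda(dF,dF)+\sigma\big(dh,d(hF^2)\big).
\]
The last term has integral zero over $\Omega$, since $h$ is harmonic, $dh=0$ near $\Sigma$, and $F=0$ near $\{t=-1\}$. This proves (II).

Here $Q=6$. By Lemma \ref{lem.rho}, the number
\[
 \int_\Omega\varrho_{\sigma_\lambda}^{1/4}=\int_\Omega(1+\lambda u)^3\,\varrho_\sigma^{1/4}
\]
is unchanged when $\sigma_\lambda$ is pushed forward by a diffeomorphism of $\Omega$. It is a smooth strictly convex function of $\lambda$, so it is injective on some interval $[0,\lambda_0]$. This proves (III).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.nonucp}]
There are four steps. We choose a sequence of modes, tilt one vector field so that each mode overtakes the previous one, glue the modes, and absorb the gluing errors into the coefficients.\medskip

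(I) \emph{The modes.} The function
\[
 \vartheta=\sum_{k\in\Z}e^{-\pi(x+k)^2}e^{2\pi i(z+ky+5w)}
 =e^{2\pi i(z+5w)-\pi x^2}\sum_{k\in\Z}e^{-\pi k^2}e^{2\pi ik(y+ix)}
\]
is well defined on $K$. It satisfies $(X^2+Y^2)\vartheta=-2\pi\vartheta$ and $X\vartheta=iY\vartheta$. The last series is a Jacobi theta function of $y+ix$, whose zeros are simple. So $Y\vartheta\neq0$ wherever $\vartheta=0$, and it follows that
\begin{equation}\label{eq.nozero}
 \big(\re\vartheta,\ X\re\vartheta,\ Y\re\vartheta,\ \re(i\vartheta)\big)\neq0\qquad\text{everywhere on }K.
\end{equation}
Put $\vartheta_j=\vartheta\circ\delta^j$ and $\phi_j=\re\vartheta_j$. For a function $\varepsilon(t)$ to be chosen, let
\[
 (V_1,V_2,V_3,V_4)=\big(\de_t,\ X,\ Y,\ \de_w+\varepsilon(t)\de_z\big),\qquad\LL_0=\sum_kV_k^2.
\]
Then $V_4\vartheta_j=2\pi i\,2^j\kappa_j\vartheta_j$, where $\kappa_j(t)=5+2^j\varepsilon(t)$. Hence $A(t)\phi_j$ is annihilated by $\LL_0$ whenever
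\begin{equation}\label{eq.ode}
 A''=4^j\,(2\pi+4\pi^2\kappa_j^2)\,A.
\end{equation}

(II) \emph{The amplitudes.} Let $j_0$ be large. For $j\geq j_0$ put
\[
 t_j=-5\sum_{i\geq j}i^{-2},\qquad I_j=[t_j,\,t_j+4j^{-2}],\qquad J_j=[t_j+4j^{-2},\,t_{j+1}].
\]
Let $a=(2\pi+36\pi^2)^{1/2}$ and $b=(2\pi+4\pi^2)^{1/2}$, and note that $a>2b$. On $I_j$ we set $\varepsilon=-2^{1-j}$, so that $\kappa_j=3$ and $\kappa_{j+1}=1$ there.

For $j>j_0$, let $\alpha_j$ equal $b$ on $I_{j-1}$ and $a$ on $I_j$. On $J_{j-1}$ let it be a rescaled copy of a fixed smooth nondecreasing function that is constant near the endpoints. We define $\varepsilon$ on $J_{j-1}$ by requiring
\[
 2\pi+4\pi^2\kappa_j^2=\alpha_j^2-2^{-j}\alpha_j',\qquad\kappa_j>0.
\]
Since $\alpha_j'=O(j^2)$, this gives $\kappa_j\geq1/2$ when $j_0$ is large, and it joins smoothly with the values on $I_{j-1}$ and $I_j$. Each derivative of $\varepsilon=2^{-j}(\kappa_j-5)$ is bounded on $J_{j-1}$ by $2^{-j}$ times a polynomial in $j$. So $\varepsilon$ becomes a smooth function on $\R$ if we let it be constant for $t\leq t_{j_0}$ and zero for $t\geq0$.

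Set $A_{j_0}(t)=\exp(-2^{j_0}a(t-t_{j_0}))$. For $j>j_0$, define $A_j>0$ on $I_{j-1}\cup J_{j-1}\cup I_j$ by $A_j'=-2^j\alpha_jA_j$ and by the condition that $A_j=A_{j-1}$ at the midpoint of $I_{j-1}$. Each $A_j$ solves \eqref{eq.ode} up to the right endpoint of $I_j$. On $I_j$, the logarithmic derivative of $A_{j+1}/A_j$ is $2^j(a-2b)>0$. Hence, with $e_j=\exp(-c\,2^j/j^2)$ for a suitable fixed $c>0$,
\begin{equation}\label{eq.ratio}
 \begin{aligned}
 A_{j+1}&\leq e_jA_j&&\text{on the first quarter of }I_j,\\
 A_j&\leq e_jA_{j+1}&&\text{on the last quarter of }I_j.
 \end{aligned}
\end{equation}
We may also assume that $A_j,A_{j+1}\leq e_j$, where they are defined on $I_j\cup J_j$, for $j>j_0$. Indeed, the larger amplitude is a decreasing function of $t$, and on $J_{j-1}$ it decays at a rate of at least $2^jb$.\medskip

(III) \emph{The function $u$.} Let $\chi_j(t)$ be a cut-off function that rises from $0$ to $1$ strictly inside the first quarter of $I_{j-1}$ and returns to $0$ strictly inside the last quarter of $I_j$, with fixed rescaled profiles. The function $\chi_{j_0}$ has no rising part: it equals $1$ for $t\leq t_{j_0}$. Put
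\[
 u=\sum_{j\geq j_0}\chi_jA_j\phi_j.
\]
On $(I_j\cup J_j)\times K$, the derivatives of $u$ of order $r$ are $O(C_r^je_j)$. Thus $u$ is smooth on $\R\times K$. It vanishes for $t\geq0$ and equals $\phi_{j_0}$ at $t=t_{j_0}>-1$.

The function $\LL_0u$ is supported in the quarters appearing in \eqref{eq.ratio}. On such a quarter of $I_j$, let $d$ be the index of the larger amplitude and $i$ that of the smaller. Then $\LL_0u=g\phi_i$, where $g=\chi_i''A_i+2\chi_i'A_i'$. As $(X^2+Y^2)\phi_i=-2\pi4^i\phi_i$, we can write
\begin{equation}\label{eq.div}
 \LL_0u=-\sum_kV_kq_k,\qquad q:=\frac{g}{2\pi4^i}\,\big(0,\,X\phi_i,\,Y\phi_i,\,0\big).
\end{equation}

(IV) \emph{The coefficients.} Let $p=(V_1u,\ldots,V_4u)$. On the quarter under consideration, the larger mode contributes to $p$ the vector
\[
 2^dA_d\,\big(-\alpha\re\vartheta,\ X\re\vartheta,\ Y\re\vartheta,\ 2\pi\kappa\re(i\vartheta)\big)\circ\delta^d,
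\]
where $(\alpha,\kappa)$ is $(a,3)$ or $(b,1)$. By \eqref{eq.nozero}, the compactness of $K$, and \eqref{eq.ratio}, we have $|p|\geq A_d$ if $j_0$ is large. Define the symmetric matrix
\[
 S=\frac{q\otimes p+p\otimes q}{|p|^2}-\frac{(q\cdot p)\,p\otimes p}{|p|^4}
\]
on these quarters, and $S=0$ elsewhere. It satisfies $Sp=q$, and it is unchanged if both $p$ and $q$ are divided by $A_d$. The derivatives of order $r$ of $p/A_d$ are $O(C_r^j)$, while those of $q/A_d$ are $O(C_r^je_j)$. So $S$ is smooth on $\R\times K$, and $|S|\leq1/2$ if $j_0$ is large.

Finally, put
\[
 \sigma=\sum_{k,l}(\delta_{kl}+S_{kl})\,V_k\otimes V_l\ |dt\,dx\,dy\,dz\,dw|.
\]
The $V_k$ are divergence-free, so \eqref{eq.div} gives $\LL u=\LL_0u+\sum_kV_kq_k=0$. Moreover, $\sigma$ is the sum of the squares of the four smooth vector fields $\sum_l\big((I+S)^{1/2}\big)_{kl}V_l$. They span the same distribution as the $V_k$, and this distribution has step two because $[X,Y]=\de_z$.
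\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} H. Bahouri, \emph{Non prolongement unique des solutions d'op\'erateurs ``somme de carr\'es''}, Ann. Inst. Fourier \textbf{36} (1986), no.~4, 137--155.

\bibitem{BG} M.S. Baouendi, C. Goulaouic, \emph{Nonanalytic-hypoellipticity for some degenerate elliptic operators}, Bull. Amer. Math. Soc. \textbf{78} (1972), 483--486.

\bibitem{BR} D. Barilari, L. Rizzi, \emph{A formula for Popp's volume in sub-Riemannian geometry}, Anal. Geom. Metr. Spaces \textbf{1} (2013), 42--57.

\bibitem{BM} E. Bierstone, P.D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), no.~1, 277--304.

\bibitem{Ca} A.P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

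\bibitem{DKN} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{On nonuniqueness for the anisotropic Calder\'on problem with partial data}, Forum Math. Sigma \textbf{8} (2020), e7.

\bibitem{Fu} B. Fuglede, \emph{Harmonic morphisms between Riemannian manifolds}, Ann. Inst. Fourier \textbf{28} (1978), no.~2, 107--144.

\bibitem{GLU} A. Greenleaf, M. Lassas, G. Uhlmann, \emph{On nonuniqueness for Calder\'on's inverse problem}, Math. Res. Lett. \textbf{10} (2003), 685--693.

\bibitem{HH} W. Hansen, H. Hueber, \emph{The Dirichlet problem for sublaplacians on nilpotent Lie groups -- geometric criteria for regularity}, Math. Ann. \textbf{276} (1987), 537--547.

\bibitem{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{KV} R. Kohn, M. Vogelius, \emph{Determining conductivity by boundary measurements}, Comm. Pure Appl. Math. \textbf{37} (1984), 289--298.

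\bibitem{LLS} M. Lassas, T. Liimatainen, M. Salo, \emph{The Poisson embedding approach to the Calder\'on problem}, Math. Ann. \textbf{377} (2020), 19--67.

\bibitem{LTU} M. Lassas, M. Taylor, G. Uhlmann, \emph{The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary}, Comm. Anal. Geom. \textbf{11} (2003), 207--221.

\bibitem{LaU} M. Lassas, G. Uhlmann, \emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 771--787.

\bibitem{LeU} J.M. Lee, G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. \textbf{54} (1974), 105--117.

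\bibitem{Mo} R. Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Math. Surveys Monogr. \textbf{91}, Amer. Math. Soc., Providence, 2002.

\bibitem{NSW} A. Nagel, E.M. Stein, S. Wainger, \emph{Balls and metrics defined by vector fields I: basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{11} (1963), 95--100.

\bibitem{SC} A. S\'anchez-Calle, \emph{Fundamental solutions and geometry of the sum of squares of vector fields}, Invent. Math. \textbf{78} (1984), 143--160.

\bibitem{SU} J. Sylvester, G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. (2) \textbf{125} (1987), 153--169.

\end{thebibliography}

\end{document}
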